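\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{T.main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\mc}{\mathcal}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}

\title{An entropy inequality for dual graphs of complete intersections}
\author{Claude}
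\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp entropy inequality for the dual graph of a radical complete intersection generated in one degree $d$, whose components meet along hypersurface singularities in codimension one. The components may be singular and tangent to any order. For quadrics the inequality has the same form and the same constant as Han's inequality on the Boolean cube, and it gives the Hirsch bound conjectured by Benedetti and Varbaro for these ideals. For every $d$ it gives an optimal isoperimetric inequality, and a bound on the diameter which is linear in the height and doubly logarithmic in $d$.
\end{abstract}

\maketitle

\section{Introduction}

The dual graph $\mc D(I)$ of an unmixed ideal $I$ records which components of its zero set meet in codimension one. Hartshorne \cite{H62} proved that it is connected whenever $I$ is Cohen-Macaulay. Looking for a quantitative form of this theorem, Benedetti and Varbaro called $I$ \textit{Hirsch} if $\diam \mc D(I)\le \hgt(I)$, and conjectured that Cohen-Macaulay ideals generated by quadrics are Hirsch \cite[Conjecture 1.6]{BV15}.

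The published cases of the conjecture rely on small numerical invariants or on a combinatorial description of the components. They include monomial ideals \cite{AB14}, canonically embedded line arrangements without triple points \cite{BV15}, radical Gorenstein ideals of height at most $4$, and ideals with a squarefree complete intersection as initial ideal \cite{DV17}. For binomial edge ideals of bipartite graphs, Bolognini, Macchia and Strazzanti \cite{BMS18} derived the bound from a classification of the Cohen-Macaulay ones; their combinatorial criterion has recently been extended to all graphs \cite{BMS26}.

No such description is available for a complete intersection of $c$ quadrics, and here the general estimates of \cite{BV15} are exponential: $2^c-1$ from the multiplicity, and $\lfloor (2^c-2)/c\rfloor+1$ for subspace arrangements. The model case is $(x_1y_1,\dots,x_cy_c)$, whose dual graph is the Boolean cube. We show that, under a local assumption, an arbitrary complete intersection satisfies the same basic entropy inequality as this model, and we obtain the Hirsch bound as a consequence. The argument works in every degree.

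We first fix the terminology. Let $K$ be an algebraically closed field and $A=K[x_1,\dots,x_n]$. Let $I=(F_1,\dots,F_c)$ be a radical ideal generated by a regular sequence of forms of degree $d\ge2$, with minimal primes $\pp_v$, $v\in V$. We assume $\dim A/I\ge2$, since otherwise $\mc D(I)$ is complete.

\textbf{Weighted dual graph:} For distinct $u,v\in V$, set
\[
w_v=e(A/\pp_v),\qquad m_{uv}=\sum_{P}\length\big(A/(\pp_u+\pp_v)\big)_P\cdot e(A/P),
\]
where $e$ is the multiplicity and $P$ runs over the primes of height $c+1$ containing $\pp_u+\pp_v$. Then $\sum_v w_v=d^c$, and $\mc D(I)$ is the graph on $V$ whose edges are the pairs $\{u,v\}$ with $m_{uv}>0$.

\textbf{Planar intersections:} We say that $I$ has \textit{planar intersections} if $(A/I)_P$ has embedding dimension two for every prime $P$ of height $c+1$ containing two distinct minimal primes of $I$. Any number of components may pass through $P$, with any order of contact. Nothing is required in higher codimension, or at points lying on a single component. The condition extends that of planar singularities, studied for line arrangements in \cite{BDV18}.

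\textbf{Entropy:} For $f\colon V\to\mathbb R_{>0}$, let
\[
\Ent(f)=\sum_{v\in V} w_vf_v\log\frac{f_v}{\bar f},\qquad\text{where }\ \bar f=\frac1{d^{c}}\sum_{v\in V} w_vf_v .
\]
For $a\ge b>0$, let
\[
\Phi_d(a,b)=\Phi_d(b,a)=\frac{a}{d-1}\log\frac a m+b\log\frac b m,\qquad\text{where }\ m=\frac{a+(d-1)b}{d}.
\]

Our main result is the following.

\begin{maintheorem}
Let $I$ be a radical complete intersection of $c$ forms of degree $d\ge 2$, with planar intersections. The following properties hold:
\begin{itemize}
\item[{\rm a)}] $\Ent(f)\le\sum_{\{u,v\}}m_{uv}\,\Phi_d(f_u,f_v)$ for every $f\colon V\to\mathbb R_{>0}$;
\item[{\rm b)}] if $d=2$, then $\diam\mc D(I)\le c$, that is, $I$ is Hirsch;
\item[{\rm c)}] if $d\ge3$, then $\diam\mc D(I)\le c\,(3+2\log\log d)$.
\end{itemize}
\end{maintheorem}

Part a) is sharp for all $c$ and $d$, and b) is sharp for all $c$, see Example \ref{E.sharp}. For the Boolean cube, a) is Han's inequality, also known as tensorization of entropy \cite[Chapter 4]{BLM13}. Inequalities of this shape on weighted graphs are studied in \cite{BC21}. The theorem does not settle the conjecture of Benedetti and Varbaro in general. In particular, we are not able to remove the planarity assumption, see Remark \ref{R.limits}.

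The paper is organized as follows. In Section \ref{S.planar} we reduce to curves. We then show that the leading term of a polynomial along one component is a section of an explicit vector bundle, determined by the orders of vanishing along the neighbouring components (Proposition \ref{P.leading}).

Section \ref{S.sections} contains the main new ingredient, a bound on the number of sections of these bundles (Proposition \ref{P.count}). We have no control on their decomposition, since the component is an arbitrary curve. Instead, we shrink the bundles step by step and prove a differential inequality for a generating function of their Harder-Narasimhan slopes. The only input is a nested sequence of lattices at each point, and this is why tangencies cause no difficulty.

In Section \ref{S.gluing} we filter the polynomial ring by orders of vanishing along all the components, and add up the estimates. The idea of shifting these orders by adjustable ``handicaps'' and then balancing them comes from the work of Yu and Zhao \cite{YZ23} and of Tidor, Yu and Zhao \cite{TYZ22} on the joints problem; see also \cite{Z20}. In Section \ref{S.main} we prove Theorem \ref{T.main}, passing from a) to b) and c) by Herbst's argument \cite{BLM13}. As applications we obtain optimal isoperimetric and logarithmic Sobolev inequalities (Corollary \ref{C.iso}), and a bound for curves on smooth surfaces of $\mathbb P^3$ (Corollary \ref{C.P3}).

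The characteristic of $K$ is arbitrary throughout.

\section{Planar intersections}\label{S.planar}

From now on $I$ is as in Theorem \ref{T.main}. We write $X=\operatorname{Proj}(A/I)$ and $X_v=\operatorname{Proj}(A/\pp_v)$. For a real number $x$ we set $x_+=\max\{x,0\}$.

The embedding dimension of $(A/I)_P$ is $c+1$ minus the rank of the classes of $F_1,\dots,F_c$ in $PA_P/P^2A_P$. Since $K$ is perfect, planarity can be restated as follows: for every component $Y$ of some $X_u\cap X_v$ having codimension one in $X$, there are $c-1$ of the $F_i$ defining a scheme which is smooth at the generic point of $Y$.

\begin{example}
The condition holds if $X$ has multiplicity at most $3$ at the generic point of every such $Y$. In fact, a local complete intersection which is not a hypersurface has multiplicity at least $4$. It also holds if $X$ is a divisor on a smooth variety. For instance, $(x_1x_3-x_2^2,\ x_1x_4-x_2x_3)$ defines a twisted cubic and one of its tangent lines on a smooth quadric; here $m_{uv}=2$.
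\end{example}

\begin{lemma}\label{L.curves}
If $\dim X\ge2$, a general hyperplane section of $X$ is a reduced complete intersection with planar intersections and with the same weighted dual graph.
\end{lemma}

\begin{proof}
Let $H$ be a general hyperplane. By Bertini's theorems \cite[\S 6]{J83}, every $X_v\cap H$ is integral of degree $w_v$. The complete intersection $X\cap H$ is generically reduced, hence reduced. Cutting with $H$ lowers the dimension of $X_u\cap X_v$ by one and preserves its degree; if $X_u\cap X_v$ is finite, $H$ misses it. Thus the numbers $m_{uv}$ do not change.

Finally, let $Y$ be as above, and let $T$ be the smooth locus of the scheme defined by the corresponding $c-1$ forms. Then $T\cap H$ is smooth and contains the generic points of $Y\cap H$. This gives planarity.
\end{proof}

Hence we assume that $X\subset\mathbb P^{c+1}$ is a curve. Since $X$ is generically smooth, after a general change of coordinates the linear space $x_{c+1}=x_{c+2}=0$ misses $X$, and $\det(\partial F_i/\partial x_j)_{i,j\le c}$ does not vanish identically on any component.

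Fix $v\in V$. Let $C$ be the normalization of $X_v$, let $k=K(C)$, and let $L$ be the pull-back of $\OO(1)$ to $C$. We set
\[
w=w_v=\deg L,\qquad D=(d-1)w,\qquad T_p=K[y_1,\dots,y_c]_p .
\]
For $G\in A_j$, expand $G(x_1+y_1,\dots,x_c+y_c,x_{c+1},x_{c+2})$ in the variables $y_i$. The part of degree $p$ restricts to a section
\[
G^{[p]}\in H^0(C,\ T_p\otimes L^{j-p}).
\]
The sections $F_1^{[1]},\dots,F_c^{[1]}$ define an injection $(L^{1-d})^{\oplus c}\to\OO_C\otimes T_1$. We denote its image by $\mc W$. Comparing degrees,
\begin{equation}\label{Eq.colength}
\length\big((\OO_C\otimes T_1)/\mc W\big)=cD .
\end{equation}

Let $\ord_vG$ be the least $p$ such that $G^{[p]}\ne0$. The $F_i$ generate the maximal ideal of $A_{\pp_v}$ and the $F_i^{[1]}$ are generically independent. Therefore the expansion identifies the associated graded ring of $A_{\pp_v}$ with a polynomial ring in $y_1,\dots,y_c$, and
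\[
\ord_vG\ge p\iff G\in\pp_v^{(p)}.
\]

Let $Z\subset C$ be the finite set of points whose image lies on another component. For any $z\in C$, we write $\widehat\OO_z=K[[t]]$ for the completed local ring and $k_z$ for its fraction field.

Let $z\in Z$, with image $x\in X$. After renumbering, $F_2,\dots,F_c$ define a surface which is smooth at $x$. We dehomogenize with $x_{c+1}$ or $x_{c+2}$ and write
\[
\widehat\OO_{\mathbb P^{c+1},x}=K[[\eta_1,\eta_2,F_2,\dots,F_c]].
\]
In this ring the ideal of $X_u$ is $(g_u,F_2,\dots,F_c)$, where the $g_u\in K[[\eta_1,\eta_2]]$ are pairwise coprime and $g_u=1$ if $x\notin X_u$. The ideal of $X$ is $(\prod_u g_u,F_2,\dots,F_c)$. The expansion in the $y_i$ extends to a local homomorphism $\widehat\OO_{\mathbb P^{c+1},x}\to\widehat\OO_z[[y_1,\dots,y_c]]$. We define
\[
e_1=g_v^{[1]},\qquad e_i=F_i^{[1]}\quad(2\le i\le c),
\]
which are elements of $\widehat\OO_z\otimes T_1$.

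For $u\ne v$, we attach to $z$ a number of \textit{marks} with label $u$, equal to the order of vanishing at $z$ of $g_u|_C$. Let $B_z$ be the set of all marks at $z$, and let $B=\bigsqcup_{z\in Z}B_z$. Then
\begin{equation}\label{Eq.W}
\widehat{\mc W}_z=\langle t^{|B_z|}e_1,e_2,\dots,e_c\rangle .
\end{equation}
In particular, $e_1,\dots,e_c$ are linearly independent over $k_z$. Intersection multiplicities on a smooth surface can be computed on the normalization of one of the two curves, so exactly $m_{uv}$ marks have label $u$. By \eqref{Eq.colength} and \eqref{Eq.W},
\begin{equation}\label{Eq.valency}
\sum_{u\ne v}m_{uv}=|B|\le c(d-1)w_v .
\end{equation}

\begin{definition}
For $\delta\in\mathbb Z^B$, let $E_p(\delta)\subseteq\OO_C\otimes T_p$ be the subsheaf which equals $\Sym^p\mc W$ outside $Z$, and whose completed stalk at $z\in Z$ has basis
\[
t^{\sum_{b\in B_z}(\alpha_1-\delta_b)_+}\ e_1^{\alpha_1}\cdots e_c^{\alpha_c},\qquad \alpha_1+\dots+\alpha_c=p .
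\]
\end{definition}

By \eqref{Eq.W}, we have $E_p(0)=\Sym^p\mc W$ and $\mc W\cdot E_p(\delta)\subseteq E_{p+1}(\delta)$.

\begin{proposition}\label{P.leading}
Let $G\in A_j$ be such that $\ord_vG\ge p$ and $\ord_uG\ge p-\delta_u$ for $u\ne v$, where $\delta_u\in\mathbb Z$. Set $\delta_b=\delta_u$ for every mark $b$ with label $u$. Then
\[
G^{[p]}\in H^0(C,E_p(\delta)\otimes L^{j-p}).
\]
\end{proposition}

\begin{proof}
The claim is local on $C$. Recall that the symbolic and the ordinary powers of a complete intersection coincide. At the image of a point $z\notin Z$ the ideals of $X$ and $X_v$ are equal. Hence $G$ lies locally in $I^p$, and $G^{[p]}\in\Sym^p\mc W$.

Now let $z\in Z$, and set $\delta_v=0$. Every component through $x$ is a complete intersection at $x$. Thus $G\in(g_u,F_2,\dots,F_c)^{(p-\delta_u)_+}$ for all $u$. Write
\[
G=\sum_\gamma G_\gamma\,F_2^{\gamma_2}\cdots F_c^{\gamma_c},\qquad G_\gamma\in K[[\eta_1,\eta_2]].
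\]
Since the $g_u$ are coprime, $G_\gamma$ is divisible by $\prod_ug_u^{(p-|\gamma|-\delta_u)_+}$. The terms with $|\gamma|>p$ do not contribute to $G^{[p]}$. If $\alpha_1=p-|\gamma|\ge0$, the contribution of the term $\gamma$ is an $\widehat\OO_z$-multiple of
\[
\prod_{u\ne v}(g_u|_C)^{(\alpha_1-\delta_u)_+}\cdot e_1^{\alpha_1}e_2^{\gamma_2}\cdots e_c^{\gamma_c}.
\]
This element belongs to the completed stalk of $E_p(\delta)$.
\end{proof}

\section{Counting sections on one component}\label{S.sections}

In this section we keep $v$ fixed and estimate the number of sections of the bundles $E_p(\delta)$. The estimate is expressed through the function
\[
\psi(x)=\begin{cases}\log\big(d-(d-1)e^{-x}\big)&\text{if }x\ge0,\\ (d-1)x&\text{if }x\le0.\end{cases}
\]
It is concave, increasing and of class $C^1$, with $\psi(0)=0$, $\psi'\le d-1$ and $\psi\le\log d$. We also fix $\lambda>0$ and set $s=e^{-\lambda}$.

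Let $U$ be a $k$-subspace of $k\otimes T_p$ and let $E\subseteq\OO_C\otimes T_p$ be a subsheaf of full rank. We denote by $U\cap E$ the subbundle of $E$ with generic fibre $U$, and we set $U_z=U\otimes_kk_z$. We will use three standard facts:
\begin{itemize}
\item[i)] $\deg(U\cap E)\le0$, because $U\cap E$ is a subsheaf of a trivial bundle;
\item[ii)] $\deg((U+U')\cap E)+\deg((U\cap U')\cap E)\ge\deg(U\cap E)+\deg(U'\cap E)$;
\item[iii)] if $E\subseteq E'$, then $\deg(U\cap E')-\deg(U\cap E)=\sum_{z\in C}\length\big((U_z\cap\widehat E'_z)/(U_z\cap\widehat E_z)\big)$.
\end{itemize}

Until Proposition \ref{P.count} we assume $\delta_b\ge0$ for all $b$. For $i\in\mathbb N$, let $E^i_p$ be the bundle associated with the vector $((\delta_b-i)_+)_{b\in B}$. These bundles decrease from $E_p(\delta)$ to $\Sym^p\mc W$. For a real number $\tau\in[i,i+1)$, set
\begin{gather*}
S(U)=\deg(U\cap E^i_p)-\deg(U\cap E^{i+1}_p),\\
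\deg_\tau U=\deg(U\cap E^i_p)-(\tau-i)S(U),\qquad N=|\{b\in B:\delta_b>\tau\}|.
\end{gather*}
Notice that $0\le S(U)\le|B|\dim U$. The function $\deg_\tau$ is a convex combination of two degree functions, so it satisfies i) and ii). For $\mu\in\mathbb R$, define
\[
h_p(\mu)=\max_{U\subseteq k\otimes T_p}\big(\deg_\tau U-\mu\dim U\big).
\]
The maximum exists because $\deg_\tau$ takes values in a discrete set of non-positive numbers. By ii), a sum of maximizers is a maximizer. Hence there is a largest one, which we call $U_p(\mu)$. These subspaces form the Harder-Narasimhan filtration \cite{HN75} with respect to $\deg_\tau$.

\begin{lemma}\label{L.mult}
For every $y\in k\otimes T_1$, we have $y\,U_p(\mu)\subseteq U_{p+1}(\mu-D)$.
\end{lemma}

\begin{proof}
Trivialize $L$ at the generic point. The elements $F_1^{[1]},\dots,F_c^{[1]}$ span $k\otimes T_1$, so we may assume that $y$ is one of them. Set
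\[
U=U_p(\mu),\qquad U^+=U_{p+1}(\mu-D),\qquad U'=\{G\in U: yG\in U^+\},
\]
and $r=\dim U/U'$. For every $l\in\mathbb N$, multiplication by $y$ induces an injection of vector bundles of rank $r$,
\[
\frac{U\cap E^l_p}{U'\cap E^l_p}\otimes L^{1-d}\longrightarrow\frac{(yU+U^+)\cap E^l_{p+1}}{U^+\cap E^l_{p+1}} .
\]
Applying this for $l=i,i+1$ and using that $U$ is a maximizer, we get
\[
\deg_\tau(yU+U^+)-\deg_\tau U^+\ge\deg_\tau U-\deg_\tau U'-Dr\ge(\mu-D)r .
\]
Thus $yU+U^+$ is a maximizer for $h_{p+1}(\mu-D)$. It is therefore contained in $U^+$.
\end{proof}

The function $h_p$ is convex and piecewise linear, and $0\le h_p(\mu)\le(-\mu)_+\dim T_p$. On each open interval of linearity $U_p(\mu)$ is constant, with
\[
\dim U_p(\mu)=-h_p'(\mu),\qquad\deg_\tau U_p(\mu)=h_p(\mu)-\mu h'_p(\mu).
\]
For $\beta>0$ and a numerical function $\theta$ of subspaces, define
\[
\mc Z(\beta,\tau)=\sum_{p\ge0}s^p\beta^2\!\int_{\mathbb R}h_p(\mu)e^{\beta\mu}\,d\mu,\qquad
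\langle\theta\rangle=\sum_{p\ge0}s^p\beta\!\int_{\mathbb R}\theta(U_p(\mu))e^{\beta\mu}\,d\mu .
\]
All the integrands below vanish for $\mu>0$ and are bounded by $e^{\beta\mu}$ times a polynomial in $p$ and $|\mu|$. So the expressions converge absolutely, and $\mc Z$ is continuous in $(\beta,\tau)$. Integration by parts and the bound on $h_p$ give
\begin{equation}\label{Eq.Z}
\mc Z=\langle\dim\rangle,\qquad\frac{\partial\mc Z}{\partial\beta}=\langle\deg_\tau\rangle,\qquad1\le\mc Z\le(1-s)^{-c}.
\end{equation}
The lower bound is the term $p=0$. Moreover, if $\tau\le\tau'\le i+1$, we can use $U_p(\mu)$ as a competitor in the maximum for $\tau'$. This yields
\begin{equation}\label{Eq.tau}
\mc Z(\beta,\tau')\ge\mc Z(\beta,\tau)-(\tau'-\tau)\,\beta\,\langle S\rangle,
\end{equation}
where $\langle S\rangle$ is computed at $(\beta,\tau)$.

The next lemma compares the two derivatives of $\mc Z$. We set $q=se^{-\beta D}$.

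\begin{lemma}\label{L.key}
We have $\displaystyle-\langle\deg_\tau\rangle\ge\frac q{1-q}\big(\langle S\rangle+(cD-N)\mc Z\big)$.
\end{lemma}

\begin{proof}
We start with a local statement. Let $z\in C$, let $\epsilon_1,\dots,\epsilon_c$ be a basis of $k_z\otimes T_1$, and let $a,\gamma_1,\dots,\gamma_l\in\mathbb N$. For $j\ge-1$, let $\Lambda^j_p$ be the $\widehat\OO_z$-lattice with basis
\[
t^{\,a\alpha_1+\sum_{\nu=1}^l(\alpha_1-\gamma_\nu-j)_+}\ \epsilon_1^{\alpha_1}\cdots\epsilon_c^{\alpha_c},\qquad\alpha_1+\dots+\alpha_c=p.
\]
These lattices increase with $j$, and for $j\ge p$ they equal $\Lambda_p^\infty=\Sym^p\langle t^a\epsilon_1,\epsilon_2,\dots,\epsilon_c\rangle$. For $j\ge0$ and $U\subseteq k\otimes T_p$, let
\[
S_j(U)=\length\big((U_z\cap\Lambda_p^j)/(U_z\cap\Lambda_p^{j-1})\big).
\]

\textbf{Claim:} $\sum_{j\ge1}\langle S_j\rangle\ge\frac q{1-q}\langle S_0\rangle$.

Let $y=t^a\epsilon_1$. Looking at the bases, for every $j\ge -1$ we have $G\in\Lambda^j_p$ if and only if $yG\in\Lambda^{j+1}_{p+1}$. By Lemma \ref{L.mult}, extended to $k_z$ by linearity, $y$ maps $U_p(\mu)_z$ into $U_{p+1}(\mu-D)_z$. So it induces an injection between the corresponding quotients, and
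\[
S_j(U_p(\mu))\le S_{j+1}(U_{p+1}(\mu-D)).
\]
Multiplying by $s^{p+1}\beta e^{\beta(\mu-D)}$, integrating and summing over $p$, we obtain $q\langle S_j\rangle\le\langle S_{j+1}\rangle$. The Claim follows.

Now let $\mc W'$ be the sheaf which equals $\mc W$ outside $Z$ and has completed stalk $\langle t^{a_z}e_1,e_2,\dots,e_c\rangle$ at $z\in Z$, where $a_z=|\{b\in B_z:\delta_b\le i\}|$. Then
\[
E^i_p\subseteq\Sym^p\mc W'\subseteq\OO_C\otimes T_p ,
\]
and $\mc W'$ has colength $cD-N$ in $\OO_C\otimes T_1$ by \eqref{Eq.colength} and \eqref{Eq.W}. We apply the Claim to each of the two inclusions.

For the first one, at $z\in Z$ take $\epsilon_\nu=e_\nu$ and $a=a_z$, and let the $\gamma_\nu$ be the numbers $\delta_b-i$, for $b\in B_z$ with $\delta_b>i$. Then $\Lambda^{-1}_p$, $\Lambda^0_p$ and $\Lambda^\infty_p$ are the completed stalks of $E^{i+1}_p$, $E^i_p$ and $\Sym^p\mc W'$. Summing over $z$ and using iii),
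\[
\big\langle\deg(U\cap\Sym^p\mc W')-\deg(U\cap E^i_p)\big\rangle\ge\frac q{1-q}\langle S\rangle .
\]

For the second one, choose a chain of $cD-N$ inclusions of colength one from $\mc W'$ to $\OO_C\otimes T_1$. Each of them is supported at one point, where it has the form
\[
\langle t\epsilon_1,\epsilon_2,\dots,\epsilon_c\rangle\subset\langle\epsilon_1,\dots,\epsilon_c\rangle .
\]
Take $a=0$, $l=1$ and $\gamma_1=0$. Then $\Lambda^0_p$ and $\Lambda^\infty_p$ are the symmetric powers of these two lattices. Furthermore $\Lambda^{-1}_p=t\Lambda^0_p$, so $S_0(U)=\dim U$. Summing over the chain and using \eqref{Eq.Z},
\[
\big\langle\deg(U\cap(\OO_C\otimes T_p))-\deg(U\cap\Sym^p\mc W')\big\rangle\ge\frac q{1-q}(cD-N)\mc Z .
\]

To conclude, add the two inequalities and recall that $\deg(U\cap(\OO_C\otimes T_p))\le0$ and $\deg_\tau U\le\deg(U\cap E^i_p)$.
\end{proof}

We now decrease $\beta$ and increase $\tau$, at a speed chosen to cancel the unknown term $\langle S\rangle$.

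\begin{lemma}\label{L.flow}
We have $\displaystyle\mc Z(\lambda/w,0)\le(1-s^d)^{-c}\exp\Big(\frac1D\sum_{b\in B}\psi(s^{-d}\lambda\delta_b)\Big)$.
\end{lemma}

\begin{proof}
For $0<r\le d-1$, set
\[
\beta(r)=\frac{\lambda r}D,\qquad\tau(r)=\int_r^{d-1}\frac{s^{1+\rho}}{1-s^{1+\rho}}\,\frac{d\rho}\rho .
\]
Along this path $q=s^{1+r}$. The path starts at $(\lambda/w,0)$ for $r=d-1$, and $\tau(r)\to\infty$ as $r\to0$.

If $r$ decreases by a small $\varepsilon>0$, then $\beta$ decreases by $\lambda\varepsilon/D$, while $\tau$ increases by $\frac q{1-q}\frac\varepsilon r+o(\varepsilon)$. By \eqref{Eq.Z}, \eqref{Eq.tau} and Lemma \ref{L.key}, the increment of $\mc Z$ is at least
\[
\frac{\lambda\varepsilon}D\Big(-\langle\deg_\tau\rangle-\frac q{1-q}\langle S\rangle\Big)+o(\varepsilon)\ \ge\ \varepsilon\,\frac{\lambda q}{1-q}\Big(c-\frac ND\Big)\mc Z+o(\varepsilon).
\]
Thus the lower right Dini derivative of the continuous function $\log\mc Z$, with respect to $-r$, is at least the piecewise continuous function $\frac{\lambda q}{1-q}(c-N/D)$.

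We integrate from $r=d-1$ down to $r=0$. A primitive of $\frac{\lambda q}{1-q}$ is $\log(1-s^{1+r})$. If $r_b$ is defined by $\tau(r_b)=\delta_b$, the mark $b$ is counted by $N$ exactly when $r>r_b$. Since $\mc Z\le(1-s)^{-c}$ along the whole path, we obtain
\[
-c\log(1-s)\ge\log\mc Z(\lambda/w,0)+c\log\frac{1-s^d}{1-s}-\frac1D\sum_{b\in B}\log\frac{1-s^d}{1-s^{1+r_b}} .
\]

It remains to bound the last terms. For $0<\rho\le d-1$ we have $s^{1+\rho}\ge s^d$ and $1-s^{1+\rho}\le\lambda(1+\rho)$. Hence
\[
s^{-d}\lambda\delta_b\ge\int_{r_b}^{d-1}\frac{d\rho}{\rho(1+\rho)}=\log\frac{(d-1)(1+r_b)}{d\,r_b}.
\]
Since $(1-s^x)/x$ is decreasing for $x>0$, it follows that
\[
\frac{1-s^d}{1-s^{1+r_b}}\le\frac d{1+r_b}=d-\frac{d\,r_b}{1+r_b}\le d-(d-1)\exp(-s^{-d}\lambda\delta_b).
\]
The right-hand side is $\exp\psi(s^{-d}\lambda\delta_b)$, and this finishes the proof.
\end{proof}

\begin{proposition}\label{P.count}
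For every $\delta\in\mathbb Z^B$,
\[
\sum_{p\ge0}\sum_{m\in\mathbb Z}s^{p+m}\,h^0(E_p(\delta)\otimes L^m)\le\kappa(\lambda)\,w\,\exp\Big(\frac1D\sum_{b\in B}\psi(\lambda\delta_b)\Big),
\]
where $\kappa(\lambda)=\lambda^{-2}s^{-2}(1-s^d)^{-c}\,d^{\,c(s^{-d}-1)}$.
\end{proposition}

\begin{proof}
Let $\delta^+=((\delta_b)_+)_{b\in B}$ and $\Delta=\sum_b(-\delta_b)_+$. Then $E_p(\delta)$ is the twist of $E_p(\delta^+)$ by a line bundle of degree $-\Delta$. We apply the previous results to $\delta^+$, with $\tau=0$ and $\beta=\lambda/w$.

If a vector bundle $\mc F$ on $C$ is generically generated by global sections, it contains a trivial bundle of the same rank. Therefore $h^0(\mc F)\le\deg\mc F+\operatorname{rk}\mc F$. Let $\mc F$ be the saturation of the subsheaf of $E_p(\delta)\otimes L^m$ generated by its global sections. We get
\[
h^0(E_p(\delta)\otimes L^m)\le h_p(\mu_m),\qquad\text{where }\ \mu_m=\Delta-mw-1 .
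\]
For $\mu\in[\mu_m-w,\mu_m]$ we have $h_p(\mu)\ge h_p(\mu_m)$ and $e^{\beta\mu}\ge s^{m+2}e^{\beta\Delta}$. These intervals have length $w$ and disjoint interiors. Hence
\[
\sum_{p,m}s^{p+m}h^0(E_p(\delta)\otimes L^m)\le\frac{s^{-2}e^{-\beta\Delta}}{w}\sum_{p}s^p\!\int_{\mathbb R}h_p(\mu)e^{\beta\mu}d\mu=\frac{w\,e^{-\beta\Delta}}{\lambda^2s^2}\,\mc Z(\beta,0).
\]
Now $-\beta\Delta=\frac1D\sum_{\delta_b<0}\psi(\lambda\delta_b)$. Moreover, for $x\ge0$ concavity gives
\[
\psi(s^{-d}x)\le s^{-d}\psi(x)\le\psi(x)+(s^{-d}-1)\log d .
\]
Since $|B|\le cD$, the claim follows from Lemma \ref{L.flow}.
\end{proof}

\section{Gluing the components}\label{S.gluing}

We now let $v$ vary. For $\xi\in\mathbb R^V$, define
\[
\Psi_v(\xi)=\frac1{(d-1)w_v}\sum_{u\ne v}m_{uv}\,\psi(\xi_u-\xi_v).
\]
The next inequality involves only the weighted dual graph. It is all we need from the previous section.

\begin{proposition}\label{P.sum}
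For every $\xi\in\mathbb R^V$, we have $\sum_{v\in V}w_v\exp\Psi_v(\xi)\ge d^c$.
\end{proposition}

\begin{proof}
Let $\varphi\in\mathbb Z^V$. Order the pairs $(v,p)\in V\times\mathbb N$ by the value of $p+\varphi_v$, breaking ties with a fixed order on $V$. For each degree $j$, consider the subspaces
\[
A_j(v,p)=\{G\in A_j:\ord_uG>p'\text{ for every }(u,p')<(v,p)\}.
\]
They form a decreasing filtration which starts from $A_j$. It is eventually zero, because a non-zero form has finite order along every component.

If $G\in A_j(v,p)$, then $\ord_uG\ge p+\varphi_v-\varphi_u$ for all $u\in V$. By Proposition \ref{P.leading}, the map $G\mapsto G^{[p]}$, taken along $X_v$, sends $A_j(v,p)$ to $H^0(E_p(\delta)\otimes L^{j-p})$, where $\delta_u=\varphi_u-\varphi_v$. Its kernel is the next step of the filtration. Summing over $j$, $p$ and $v$, Proposition \ref{P.count} gives
\[
(1-s)^{-c-2}=\sum_{j\ge0}s^j\dim A_j\le\kappa(\lambda)\sum_{v\in V}w_v\exp\Psi_v(\lambda\varphi).
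\]
Choose $\varphi_v=\lfloor\xi_v/\lambda\rfloor$ and let $\lambda\to0$. Then $\lambda\varphi\to\xi$ and $(1-s)^{c+2}\kappa(\lambda)\to d^{-c}$.
\end{proof}

The vector $\xi$ can be chosen so that the summands have any prescribed ratios. This is an instance of the nonlinear Perron-Frobenius theorem \cite{GG04}; we include the short proof.

\begin{lemma}\label{L.balance}
For every $f\colon V\to\mathbb R_{>0}$ there exists $\xi\in\mathbb R^V$ such that $\Psi_v(\xi)-\log f_v$ does not depend on $v$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $\varepsilon=1/(c(d-1)+1)$. Consider the map
\[
\xi\longmapsto\big(\xi_v+\varepsilon(\Psi_v(\xi)-\log f_v-\eta\xi_v)\big)_{v\in V}.
\]
By \eqref{Eq.valency} and $0\le\psi'\le d-1$, its Jacobian matrix has non-negative entries, with row sums $1-\varepsilon\eta$. So it is a contraction for the maximum norm. Its fixed point $\xi=\xi^\eta$ satisfies
\[
\Psi_v(\xi)-\log f_v=\eta\,\xi_v\qquad\text{for all }v\in V.
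\]

Let $M=\max_v|\log f_v|$. We have $\Psi_v(\xi)\le0$ at a vertex where $\xi$ is largest, and $\Psi_v(\xi)\ge0$ at a vertex where it is smallest. Hence $|\eta\xi_v|\le M$ and $\Psi_v(\xi)\ge-2M$ for every $v$. The function $\psi$ is bounded above and tends to $-\infty$ at $-\infty$. It follows that $\xi_v-\xi_u$ is bounded, independently of $\eta$, whenever $m_{uv}>0$.

Since $\mc D(I)$ is connected \cite{H62}, all the differences $\xi_v-\xi_u$ are bounded. Fix $v_0\in V$. Along a suitable sequence $\eta\to0$, both $\eta\xi^\eta_{v_0}$ and the vector $(\xi^\eta_v-\xi^\eta_{v_0})_{v\in V}$ converge. The limit vector has the required property, because $\Psi_v$ depends only on the differences of the coordinates.
\end{proof}

\section{The main theorem}\label{S.main}

In this section we combine the last two results and then draw some consequences.

\begin{theorem}\label{T.main}
Let $I$ be a radical complete intersection of $c$ forms of degree $d\ge 2$, with planar intersections. The following properties hold:
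\begin{itemize}
\item[{\rm a)}] $\Ent(f)\le\sum_{\{u,v\}}m_{uv}\,\Phi_d(f_u,f_v)$ for every $f\colon V\to\mathbb R_{>0}$;
\item[{\rm b)}] if $d=2$, then $\diam\mc D(I)\le c$, that is, $I$ is Hirsch;
\item[{\rm c)}] if $d\ge3$, then $\diam\mc D(I)\le c\,(3+2\log\log d)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{L.curves} we may assume that $X$ is a curve.

a) Let $a\ge b>0$ and $m=(a+(d-1)b)/d$. The concave function $a\psi(x)+b\psi(-x)$ has a critical point at $x=\log(m/b)\ge0$. There $\psi(x)=\log(a/m)$ and $\psi(-x)=(d-1)\log(b/m)$. Thus
\begin{equation}\label{Eq.Phi}
\max_{x\in\mathbb R}\big(a\psi(x)+b\psi(-x)\big)=(d-1)\,\Phi_d(a,b).
\end{equation}

Both sides of a) are homogeneous of degree one in $f$, so we may assume $\bar f=1$. Let $\xi$ be as in Lemma \ref{L.balance}, and write $\Psi_v(\xi)=\log f_v+\sigma$. By Proposition \ref{P.sum}, $e^\sigma\sum_vw_vf_v\ge d^c$, that is, $\sigma\ge0$. Therefore
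\[
\Ent(f)\le\sum_{v}w_vf_v\Psi_v(\xi)=\frac1{d-1}\sum_{\{u,v\}}m_{uv}\big(f_v\psi(\xi_u-\xi_v)+f_u\psi(\xi_v-\xi_u)\big),
\]
and the claim follows from \eqref{Eq.Phi}.

b) and c) Fix $v_0\in V$, and let $\ell_v$ be the distance from $v_0$ to $v$ in $\mc D(I)$. For $t>0$, set
\[
f_v=e^{-t\ell_v},\qquad M(t)=\bar f,\qquad\gamma(t)=\frac{(d-1)\,\Phi_d(e^t,1)}{e^t+1}\ge0 .
\]
The values of $f$ at the ends of an edge are either equal or in ratio $e^t$. In both cases $(d-1)\Phi_d(f_u,f_v)\le\gamma(t)(f_u+f_v)$. By a) and \eqref{Eq.valency},
\[
\Ent(f)\le\frac{\gamma(t)}{d-1}\sum_vf_v\sum_{u\ne v}m_{uv}\le c\,\gamma(t)\sum_vw_vf_v .
\]
Hence
\[
\frac{d}{dt}\,\frac{\log M(t)}t=\frac{\Ent(f)}{t^2\sum_vw_vf_v}\le\frac{c\,\gamma(t)}{t^2}.
\]
As $t\to0$, the function $\log M(t)/t$ tends to $-\bar\ell$, where $\bar\ell=d^{-c}\sum_vw_v\ell_v$. As $t\to\infty$ it tends to $0$, because $d^{-c}\le M(t)\le1$. We conclude that
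\begin{equation}\label{Eq.mean}
\bar\ell\le c\,\Gamma_d,\qquad\text{where }\ \Gamma_d=\int_0^\infty\frac{\gamma(t)}{t^2}\,dt .
\end{equation}
This holds for every $v_0$. Given two vertices, we average over $v$ the triangle inequality through $v$, with weights $w_v$. This gives $\diam\mc D(I)\le2c\,\Gamma_d$.

If $d=2$, then $\gamma(t)/t^2$ is the derivative of $\frac1t\log\frac{1+e^{-t}}2$, which tends to $-1/2$ at $0$ and to $0$ at $\infty$. So $\Gamma_2=1/2$, and b) follows.

Let $d\ge3$. For $a=e^t$ and $b=1$, the maximum in \eqref{Eq.Phi} is attained at some $x\ge0$. From $\psi\le\log d$ we get $\gamma(t)\le\log d$. From $\psi(x)\le\log(1+(d-1)x)$ we get
\[
\gamma(t)\le e^{-t}\max_{y\ge0}\big(e^t\log(1+y)-y\big)=t-1+e^{-t}\le\min\{t,t^2/2\}.
\]
Therefore
\[
\Gamma_d\le\int_0^1\frac{dt}2+\int_1^{\log d}\frac{dt}t+\int_{\log d}^\infty\frac{\log d}{t^2}\,dt=\frac32+\log\log d ,
\]
which proves c).
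\end{proof}

Notice that \eqref{Eq.mean} is stronger than b): for quadrics, the average distance from any fixed component is at most $c/2$, exactly as in the Boolean cube.

\begin{example}\label{E.sharp}
Let $F_i=x_{i1}x_{i2}\cdots x_{id}$ for $i=1,\dots,c$. This ideal has planar intersections. Its dual graph has vertex set $\{1,\dots,d\}^c$, two vertices being adjacent if they differ in one coordinate. All the weights are $1$ and the diameter is $c$. Thus b) is sharp.

Let $f_v=\prod_if^{(i)}(v_i)$, where $f^{(i)}(1)\ge f^{(i)}(2)=\dots=f^{(i)}(d)>0$. For $c=1$, equality holds in a) by the definition of $\Phi_d$. After dividing by $\sum_vf_v$, both sides of a) are sums of the corresponding quantities for the $f^{(i)}$. Hence equality holds for every $c$.
\end{example}

Part a) also controls the way in which an arbitrary union of components meets the remaining ones.

\begin{corollary}\label{C.iso}
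Let $I$ be as in Theorem {\rm\ref{T.main}}.
\begin{itemize}
\item[{\rm a)}] If $\emptyset\ne U\subseteq V$ and $w(U)=\sum_{v\in U}w_v$, then
\[
\sum_{u\in U,\ v\notin U}m_{uv}\ \ge\ (d-1)\,w(U)\,\big(c-\log_dw(U)\big).
\]
\item[{\rm b)}] If $d=2$, then $\Ent(g^2)\le\sum_{\{u,v\}}m_{uv}(g_u-g_v)^2$ for every $g\colon V\to\mathbb R_{>0}$.
\end{itemize}
\end{corollary}

\begin{proof}
For a), let $f$ tend to the indicator function of $U$ in Theorem \ref{T.main} a). The entropy tends to $w(U)\log(d^c/w(U))$, and $\Phi_d(1,b)\to\log d/(d-1)$ as $b\to0$. For b), use the two-point inequality $\Phi_2(a^2,b^2)\le(a-b)^2$ of Gross \cite{G75}.
\end{proof}

Both statements are optimal in Example \ref{E.sharp}. In a) equality holds when $U$ is obtained by fixing some coordinates, and b) is the logarithmic Sobolev inequality of the cube.

For a line arrangement in $\mathbb P^3$ which is the complete intersection of two surfaces of degree $d$, Benedetti, Di Marca and Varbaro showed that the diameter of the dual graph is at most $d$, and asked which diameters can occur \cite[Section 1]{BDV18}. When one of the surfaces is smooth, as in their main examples, the bound becomes doubly logarithmic, and the components need not be lines.

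\begin{corollary}\label{C.P3}
Let $X\subset\mathbb P^3$ be a reduced complete intersection of two surfaces of degree $d\ge3$, one of which is smooth. Then the dual graph of $X$ has diameter at most $6+4\log\log d$.
\end{corollary}

\begin{proof}
A curve on a smooth surface has planar intersections, so Theorem \ref{T.main} c) applies with $c=2$.
\end{proof}

\begin{remark}\label{R.limits}
Planarity is used to define the marks and to prove Proposition \ref{P.leading}. There it guarantees that the conditions imposed at one point by the other components all involve the same normal direction $e_1$. At a point of embedding dimension at least three this fails, and we have no substitute which preserves the sharp constant. Thus our proof does not decide whether every radical complete intersection of quadrics is Hirsch.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB14} K. Adiprasito, B. Benedetti, \textit{The Hirsch conjecture holds for normal flag complexes}, Math. Oper. Res. \textbf{39} (2014), 1340--1348.

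\bibitem{BDV18} B. Benedetti, M. Di Marca, M. Varbaro, \textit{Regularity of line configurations}, J. Pure Appl. Algebra \textbf{222} (2018); arXiv:1608.02134.

\bibitem{BV15} B. Benedetti, M. Varbaro, \textit{On the dual graphs of Cohen-Macaulay algebras}, Int. Math. Res. Not. IMRN (2015), 8085--8115.

\bibitem{BMS18} D. Bolognini, A. Macchia, F. Strazzanti, \textit{Binomial edge ideals of bipartite graphs}, European J. Combin. \textbf{70} (2018), 1--25.

\bibitem{BMS26} D. Bolognini, A. Macchia, F. Strazzanti, \textit{A combinatorial characterization of Cohen-Macaulay binomial edge ideals}, arXiv:2612.39710.

\bibitem{BLM13} S. Boucheron, G. Lugosi, P. Massart, \textit{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BC21} A. Bristiel, P. Caputo, \textit{Entropy inequalities for random walks and permutations}, arXiv:2109.06009.

\bibitem{DV17} M. Di Marca, M. Varbaro, \textit{On the diameter of an ideal}, arXiv:1705.03210.

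\bibitem{GG04} S. Gaubert, J. Gunawardena, \textit{The Perron-Frobenius theorem for homogeneous, monotone functions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4931--4950.

\bibitem{G75} L. Gross, \textit{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HN75} G. Harder, M. S. Narasimhan, \textit{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem{H62} R. Hartshorne, \textit{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{J83} J.-P. Jouanolou, \textit{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics \textbf{42}, Birkh\"auser, 1983.

\bibitem{TYZ22} J. Tidor, H.-H. H. Yu, Y. Zhao, \textit{Joints of varieties}, Geom. Funct. Anal. \textbf{32} (2022); arXiv:2008.01610.

\bibitem{YZ23} H.-H. H. Yu, Y. Zhao, \textit{Joints tightened}, Amer. J. Math. \textbf{145} (2023); arXiv:1911.08605.

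\bibitem{Z20} R. Zhang, \textit{A proof of the multijoints conjecture and Carbery's generalization}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1612.05717.

\end{thebibliography}

\end{document}
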